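\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\rT}{\rho_\mathrm{T}}
\newcommand{\rR}{\rho_\mathrm{R}}
\newcommand{\rB}{\rho_\mathrm{B}}
\newcommand{\rL}{\rho_\mathrm{L}}
\newcommand{\Zq}{Z^{\mathrm{quad}}}
\newcommand{\Za}{Z^{\mathrm{adj}}}
\newcommand{\Zt}{\widetilde{Z}^{\mathrm{adj}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}

\title[Quadruply-refined enumeration without determinants]
{Quadruply-refined enumeration of\\ alternating sign matrices without determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The generating function for alternating sign matrices (ASMs) with respect to generalized
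inversions, $-1$'s, and the positions of the $1$'s on all four boundaries is determined by a
quadratic relation due to Behrend. The known proof rests on the Izergin--Korepin formula and the
Desnanot--Jacobi identity. A simpler, self-contained proof is given here, with all six parameters
arbitrary, in which no determinant, crossing parameter or change of variables appears.
A three-term identity for a weighted sum over ASMs is obtained by counting the roots of a
polynomial in one variable, and the relation is deduced by specializing that identity.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}\label{intro}
Since alternating sign matrices (ASMs) were introduced by Mills, Robbins and Rumsey~\cite{MRR},
their exact enumeration has been refined by a growing number of statistics. Six of these are the
number of generalized inversions, the number of $-1$'s, and the positions of the $1$'s on the four
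boundaries. It was shown by Behrend~\cite[Thm.~1]{Beh} that the joint generating function for all
six satisfies a quadratic relation, from which it can be computed for each size in turn.
The purpose of this paper is to give a simpler proof of that relation, which is stated as
Theorem~\ref{thm}.

The original proof starts from the partition function of the six-vertex model with domain-wall
boundary conditions. This function satisfies a degree bound, a symmetry and a recursion, and these
properties identify it with the Izergin--Korepin determinant. The Desnanot--Jacobi identity is
applied to the determinant, and most of the spectral parameters are made to coincide.
The crossing parameter and the remaining spectral parameters are then exchanged for the variables of
the generating function by an algebraic substitution. Finally, a correction is made for the corners
of an ASM.

Only the first and last of these steps are retained here, and both are proved in full.
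The substitution is avoided by writing the weights in the variables of the generating function from
the outset. The determinant and the Desnanot--Jacobi identity are avoided because the recursion does
not need to be solved.

The reason for this is as follows. Let $[ij]$ be $s_i-s_j$ times the weighted sum over $n\times n$
ASMs in which two rows have parameters $s_i$ and $s_j$, and consider
\[[12][34]-[13][24]+[14][23].\]
Each product involves the same parameters with the same multiplicities, so the recursion multiplies
all three products by the same factor. By induction, the expression therefore has $2n$ roots as a
polynomial in the parameter of any other row. Its degree is at most $2n-2$, so it is zero.
Now $s_3$ and $s_4$ can each be given a value which forces a $1$ into a corner, and so removes a
row and a column. What remains is a relation between ASMs of sizes $n$, $n-1$ and $n-2$, which
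after the corner correction is Theorem~\ref{thm}.

Definitions are collected in Section~\ref{defs}, and earlier work is discussed in
Section~\ref{prev}. The theorem is stated in Section~\ref{main} and proved in
Section~\ref{proofs}. No result from the literature is assumed in the proof.

\section{Definitions and basic properties}\label{defs}
\subsection{Statistics}\label{stat}
In this section, the six statistics are recalled, and are described in terms of partial sums.

An ASM is a square matrix in which every partial row sum from the left and every partial column sum
from the top is $0$ or $1$, and every complete row and column sum is~$1$. The set of $n\times n$ ASMs
is denoted by $\ASM(n)$. Each boundary row or column of an ASM has just one nonzero entry, which is
a~$1$. For $A\in\ASM(n)$, let
\begin{align*}
\nu(A)&=\textstyle\sum_{i<i',\;j'\le j}A_{ij}A_{i'j'},\\
\mu(A)&=\text{number of $-1$'s in $A$},\\
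\rT(A)&=\text{number of $0$'s left of the $1$ in the first row},\\
\rR(A)&=\text{number of $0$'s below the $1$ in the last column},\\
\rB(A)&=\text{number of $0$'s right of the $1$ in the last row},\\
\rL(A)&=\text{number of $0$'s above the $1$ in the first column}.
\end{align*}

A $0$ in $A$ will be said to have \emph{type} $kl$ if the entries to its left have sum $k$ and the
entries above it have sum $l$. The $0$'s counted by $\rT$ or $\rL$ have type $00$, those counted by
$\rR$ or $\rB$ have type $11$, and all other boundary $0$'s have type $01$ or $10$. Also,
\begin{equation}\label{nu}
\nu(A)=\textstyle\sum_{i,j}\bigl(\sum_{i'<i}A_{i'j}\bigr)\bigl(\sum_{j'\le j}A_{ij'}\bigr)
=\text{number of $0$'s of type $11$ in $A$},
\end{equation}
since the first factor of the summand vanishes if $A_{ij}=1$, and the second vanishes if $A_{ij}=-1$.

The terms of~\eqref{nu} with $j'=j$ add up to $-\mu(A)$, so that
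$\nu(A)+\mu(A)=\sum_{i<i',\,j'<j}A_{ij}A_{i'j'}$. Hence $\nu$, like $\mu$, is invariant under
transposition and half-turn rotation.

\subsection{Generating functions}\label{gf}
In this section, the generating functions are introduced, and the contributions of ASMs with $1$'s in
their corners are found. The notation is that of~\cite{Beh}, except that the arguments $x$ and $y$
are suppressed.

For indeterminates $x$, $y$ and $z_1,\ldots,z_4$, let
\begin{gather*}
\Zq_n(z_1,z_2,z_3,z_4)=\textstyle\sum_{A\in\ASM(n)}x^{\nu(A)}\,y^{\mu(A)}\,
z_1^{\rT(A)}\,z_2^{\rR(A)}\,z_3^{\rB(A)}\,z_4^{\rL(A)},\\
\Za_n(z_1,z_2)=\Zq_n(z_1,1,1,z_2),\qquad\Zt_n(z_1,z_2)=\Zq_n(z_1,z_2,1,1),\\
Z_n=\Zq_n(1,1,1,1),\qquad Z_0=1.
\end{gather*}
Transposition and half-turn rotation give
\begin{equation}\label{sym}
\Zq_n(z_1,z_2,z_3,z_4)=\Zq_n(z_4,z_3,z_2,z_1)=\Zq_n(z_3,z_4,z_1,z_2).
\end{equation}

The top-left, top-right, bottom-right and bottom-left corners will be labelled $41$, $12$, $23$
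and $34$, after the variables of the boundaries which meet there. For fixed $n\ge2$, write
\begin{gather*}
Q=\Zq_n(z_1,z_2,z_3,z_4),\qquad Z=Z_{n-2},\qquad m_{ij}=(xz_iz_j)^{n-1},\\
P_{ij}=\begin{cases}\Za_{n-1}(z_i,z_j),&ij=41,\,23,\\
z_iz_j\,\Zt_{n-1}(z_i,z_j),&ij=12,\,34.\end{cases}
\end{gather*}
Two adjacent corners cannot both contain a $1$. For the other nonempty sets of corners, the ASMs with
a $1$ in each of those corners contribute to $Q$ as follows:
\begin{equation}\label{corners}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|cccccc}
\text{corners}&41&23&41\text{ and }23&12&34&12\text{ and }34\\\hline
\text{contribution}&P_{23}&P_{41}&Z&m_{12}P_{34}&m_{34}P_{12}&m_{12}m_{34}Z/x
\end{array}
\end{equation}
To see this, observe that deleting the row and column of a $1$ in a given corner is a bijection onto
$\ASM(n-1)$, which preserves $\mu$ and the types of the remaining $0$'s.
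For corner~$41$, $\rT=\rL=0$ and the other statistics are unchanged, which gives
$\Zq_{n-1}(1,z_2,z_3,1)$. For corner~$12$, $\rT=\rR=n-1$, and the deletion lowers $\nu$ by $n-1$
and each of $\rB$ and $\rL$ by~$1$, which gives $m_{12}z_3z_4\Zq_{n-1}(1,1,z_3,z_4)$.
By~\eqref{sym}, these are the stated values. Corners $23$ and $34$ are obtained by a half-turn, and
the pairs of corners by deleting twice.

\section{Previously-known and related results}\label{prev}
In this section, the closest earlier work is described, and the ideas which are taken from it are
identified.

\subsection{Enumeration involving four boundaries}
Theorem~\ref{thm} is due to Behrend~\cite[Thm.~1]{Beh}, and it seems that the proof
in~\cite[Secs.~5.1--5.6]{Beh} has been the only one available for arbitrary $x$ and $y$.
A different formula for the case $x=y=1$ was found independently by Ayyer and
Romik~\cite[Thm.~2]{AR}. Their work also starts from the Izergin--Korepin formula, as does the recent
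doubly-refined enumeration of Han and Yang~\cite{HY}.

The intermediate relation~\eqref{bil} below is equivalent to one
in~\cite[Secs.~5.6--5.7]{Beh}, and the corner expansion~\eqref{exp} is a form of that
in~\cite[Sec.~5.1]{Beh}.

\subsection{The six-vertex model}
The weighted sum used here is, up to normalization and a change of variables, the six-vertex
partition function with the domain-wall boundary conditions of Korepin~\cite{Kor}. Its use in ASM
enumeration goes back to Kuperberg~\cite{Kup}. Lemmas~\ref{symlem} and~\ref{reclem} are Korepin's
properties, from which Izergin~\cite{Ize} obtained the determinant formula, and the proof of
Lemma~\ref{symlem} is the usual Yang--Baxter argument (see Baxter~\cite[Ch.~9]{Bax}).
The weights~\eqref{abc} are suggested by expressions which arise, after the change of variables, for
the corner entries in~\cite[Sec.~5.6]{Beh} and for the $-1$'s of a row in~\cite[Sec.~3.5]{Beh}.
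Here they serve as the definition, at every entry.

\subsection{Three-term identities}
For two opposite boundaries, an identity equivalent to the three-term identity was obtained by
Stroganov~\cite[Sec.~5]{Str} at $x=y=1$, and by Colomo and Pronko~\cite[Eq.~(5.32)]{CP} in general.
Behrend, Di Francesco and Zinn-Justin~\cite[Thm.~2 \& Sec.~5]{BDZ} derived it by applying a Pl\"ucker
relation to the Izergin--Korepin determinant, and a version for four boundaries was deduced from
Theorem~\ref{thm} by Behrend~\cite[Sec.~5.7]{Beh}. Related Pl\"ucker relations are studied, again
through the determinant, by Foda, Wheeler and Zuparic~\cite{FWZ}.

Thus the statement of Proposition~\ref{three} is essentially known. The contribution of this paper is
its direct proof, and its use as the source of Theorem~\ref{thm}. The specialization in
Section~\ref{spec} is modelled on the way in which the Desnanot--Jacobi identity is recovered from a
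Pl\"ucker relation by appending two unit rows to a matrix (see~\cite[Sec.~4]{BDZ}).

\section{Main result}\label{main}
In this section, the quadratic relation is stated, and is then rearranged into the form in which it
will be proved.

\subsection{Main theorem}
\begin{theorem}[Behrend]\label{thm}
For each $n\ge2$,
\begin{align}
\notag&y(z_4\!-\!z_2)(z_1\!-\!z_3)\,\Zq_n(z_1,z_2,z_3,z_4)\,Z_{n-2}=\\
\notag&\quad\bigl((z_1\!-\!1)(z_2\!-\!1)\!-\!yz_1z_2\bigr)\bigl((z_3\!-\!1)(z_4\!-\!1)\!-\!yz_3z_4\bigr)\,
\Za_{n-1}(z_4,z_1)\,\Za_{n-1}(z_2,z_3)\\
\notag&\quad-\bigl(x(z_4\!-\!1)(z_1\!-\!1)\!-\!y\bigr)\bigl(x(z_2\!-\!1)(z_3\!-\!1)\!-\!y\bigr)\,
z_1z_2z_3z_4\,\Zt_{n-1}(z_1,z_2)\,\Zt_{n-1}(z_3,z_4)\\
\notag&\quad-(z_2\!-\!1)(z_3\!-\!1)\bigl((z_4\!-\!1)(z_1\!-\!1)\!-\!yz_4z_1\bigr)\,\Za_{n-1}(z_4,z_1)\,Z_{n-2}\\
\notag&\quad+(z_3\!-\!1)(z_4\!-\!1)\bigl(x(z_1\!-\!1)(z_2\!-\!1)\!-\!y\bigr)\,z_1z_2\,(xz_3z_4)^{n-1}\,
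\Zt_{n-1}(z_1,z_2)\,Z_{n-2}\\
\notag&\quad-(z_4\!-\!1)(z_1\!-\!1)\bigl((z_2\!-\!1)(z_3\!-\!1)\!-\!yz_2z_3\bigr)\,\Za_{n-1}(z_2,z_3)\,Z_{n-2}\\
\notag&\quad+(z_1\!-\!1)(z_2\!-\!1)\bigl(x(z_3\!-\!1)(z_4\!-\!1)\!-\!y\bigr)\,z_3z_4\,(xz_1z_2)^{n-1}\,
\Zt_{n-1}(z_3,z_4)\,Z_{n-2}\\
\label{rel}&\quad+(z_1\!-\!1)(z_2\!-\!1)(z_3\!-\!1)(z_4\!-\!1)\bigl(1-(x^2z_1z_2z_3z_4)^{n-1}\bigr)\,Z_{n-2}^2.
\end{align}
\end{theorem}
Both sides are polynomials, so the proof can be carried out with rational functions of
indeterminates, and the result then holds for all values of the six parameters.

\subsection{Alternative statement of the theorem}
Let
\[\ep_{ij}=\frac{(z_i-1)(z_j-1)}{y},\quad a_{ij}=z_iz_j-\ep_{ij},\quad b_{ij}=1-x\ep_{ij},\quad
\delta=\frac{(z_4-z_2)(z_1-z_3)}{y}.\]
Then
\begin{equation}\label{delta}
b_{12}b_{34}-b_{41}b_{23}=x\delta,\qquad a_{12}a_{34}-a_{41}a_{23}=\delta.
\end{equation}
The first equation holds because $\ep_{12}\ep_{34}=\ep_{41}\ep_{23}$ and
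$\ep_{41}+\ep_{23}-\ep_{12}-\ep_{34}=\delta$. The second follows from it on setting $x=1$,
replacing each $z_i$ by $1/z_i$, and multiplying by $z_1z_2z_3z_4$.

After division by $y^2$, and with its terms in the same order,~\eqref{rel} reads
\begin{multline*}
\delta QZ=a_{12}a_{34}P_{41}P_{23}-b_{41}b_{23}P_{12}P_{34}
+\ep_{23}a_{41}P_{41}Z-\ep_{34}m_{34}b_{12}P_{12}Z\\
+\ep_{41}a_{23}P_{23}Z-\ep_{12}m_{12}b_{34}P_{34}Z
+(\ep_{41}\ep_{23}-\ep_{12}\ep_{34}m_{12}m_{34})Z^2.
\end{multline*}
By~\eqref{delta}, this is the expansion of
\begin{equation}\label{short}
\delta\,(QZ-P_{41}P_{23}-xP_{12}P_{34})=H_{41}H_{23}-H_{12}H_{34},
\end{equation}
where
\[H_{ij}=\begin{cases}a_{ij}P_{ij}+\ep_{ij}Z,&ij=41,\,23,\\
b_{ij}P_{ij}+\ep_{ij}m_{ij}Z,&ij=12,\,34.\end{cases}\]
For example, if $n=3$, then $H_{ij}=z_iz_j(1+xa_{ij})$ at every corner, and each side
of~\eqref{short} is $\delta\,x(y-x-1)z_1z_2z_3z_4$.

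\section{Proofs}\label{proofs}
In this section,~\eqref{short} is proved. A weighted sum over ASMs is studied in
Sections~\ref{wsum} and~\ref{props}, and the three-term identity is obtained in
Section~\ref{threesect}. It is specialized in Section~\ref{spec}, and the corners are dealt with in
Section~\ref{pf}.

\subsection{A weighted sum over ASMs}\label{wsum}
Let $\omega(u)=yu+(u-1)(xu-1)$, and
\begin{equation}\label{abc}
a(u,v)=uv-\tfrac{(u-1)(v-1)}{y},\quad b(u,v)=1-\tfrac{x(u-1)(v-1)}{y},\quad
c(u,v)=\tfrac{\omega(u)\,\omega(v)}{y}.
\end{equation}
Thus $a_{ij}=a(z_i,z_j)$ and $b_{ij}=b(z_i,z_j)$. The three functions are symmetric in $u$ and $v$, and
\begin{equation}\label{atone}
a(u,1)=u,\qquad b(u,1)=1,\qquad c(1,1)=y.
\end{equation}
Given lists $U=(u_1,\ldots,u_n)$ and $V=(v_1,\ldots,v_n)$, assign to the entry in row $i$ and
column~$j$ of an ASM the following weight, evaluated at $(u_i,v_j)$:
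\[\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccccc}
\text{entry}&\;0\text{ of type }00\;&\;0\text{ of type }11\;&\;0\text{ of type }01\text{ or }10\;&\;1\;&\;-1\\\hline
\text{weight}&a&xa&b&1&c
\end{array}\]
Let $W(U;V)$ be the sum over $\ASM(n)$ of the product of the weights of all entries, with $W=1$ for
empty lists. Transposition shows that $W(U;V)=W(V;U)$.

\subsection{Symmetry, degree and recursion}\label{props}
In this section, the three standard properties of the partition function are verified for these
weights.

\begin{lemma}\label{symlem}
$W(U;V)$ is symmetric in the entries of $U$, and in the entries of $V$.
\end{lemma}
\begin{proof}
It suffices to exchange the parameters $u$ and $u'$ of two adjacent rows, with $u$ in the upper row.
Fix all other rows. This fixes, in each column, the partial column sums $k$ and $l$ just above and
just below the two rows. From left to right, the pair of partial row sums (upper, lower) moves among
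the states $00$, $10$, $01$, $11$, starting at $00$ and ending at $11$.
Consider a column with parameter $v$, and write $a,b,c,\omega$ for the values at $(u,v)$ or $u$, and
$a',b',c',\omega'$ for those at $(u',v)$ or $u'$. With the states in the order listed, the weights of
the transitions across this column form the matrix $T_{kl}$, where
\begin{alignat*}{2}
T_{00}&=\begin{pmatrix}aa'&0&0&0\\0&a'b&0&0\\0&c'&ab'&0\\0&0&0&bb'\end{pmatrix},&\qquad
T_{11}&=\begin{pmatrix}bb'&0&0&0\\0&xab'&c&0\\0&0&xa'b&0\\0&0&0&x^2aa'\end{pmatrix},\\
T_{01}&=\begin{pmatrix}0&b'&a&0\\0&0&0&b\\0&0&0&xa'\\0&0&0&0\end{pmatrix},&
T_{10}&=\begin{pmatrix}0&0&0&0\\a'c&0&0&0\\bc'&0&0&0\\0&xac'&b'c&0\end{pmatrix}.
\end{alignat*}
The total weight of the two rows is the top-right entry of the product of these matrices over all
columns.

Let $d=u'-u$, $e=\omega+xud$ and $g=(v-1)/y$. The definitions give
\[b=1-xg(u-1),\qquad a=v+(v-g)(u-1)=ub+g\omega,\qquad u\omega'+d=u'e,\]
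with the corresponding formulae for $b'$ and $a'$. In particular $b=b'+xgd$, and so
\begin{align}
\label{yb1}a'b-ab'&=d\,(v-g+xgv)=d\,\omega(v)/y,\\
\label{yb2}b'\omega+xda&=(b-xgd)\,\omega+xd\,(ub+g\omega)=eb,\\
\label{yb3}a\omega'+db'&=(ub'+ge)\,\omega'+db'=e\,(u'b'+g\omega')=ea'.
\end{align}
Let $T'_{kl}$ be $T_{kl}$ with $u$ and $u'$ exchanged. Then
\[T_{kl}\,R=R\,T'_{kl},\qquad\text{where}\quad
R=\begin{pmatrix}e&0&0&0\\0&\omega&d&0\\0&xd&\omega'&0\\0&0&0&e\end{pmatrix}.\]
Indeed, for $kl=00$ and $kl=11$ only the central $2\times2$ blocks need to be compared.
By~\eqref{yb1} and $c\omega'=c'\omega$, on both sides they are, respectively,
\[\begin{pmatrix}a'b\omega&a'bd\\c\omega'+xab'd&a'b\omega'\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}xa'b\omega&c\omega'+xab'd\\x^2a'bd&xa'b\omega'\end{pmatrix}.\]
For $kl=01$ and $kl=10$, both sides have their nonzero entries in the same four positions as
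$T_{kl}$. By~\eqref{yb2}, \eqref{yb3} and $c\omega'=c'\omega$, these entries, read row by row, are
on both sides $eb$, $ea'$, $eb$, $xea'$ for $kl=01$, and $ea'c$, $ebc'$, $xea'c$, $ebc'$ for $kl=10$.

Since $R$ does not depend on $v$, it can be moved through the whole product, giving
$(\prod T)R=R(\prod T')$. Taking top-right entries and cancelling the nonzero polynomial $e$
completes the proof.
\end{proof}

\begin{lemma}\label{reclem}
For lists $U$ and $V$ of length $n-1$, $W(u,U;v,V)$ has degree at most $n-1$ in $u$, and
\begin{equation}\label{rec}
W(u,U;v,V)=W(U;V)\times\begin{cases}
\prod_{t\in V}b(u,t)\,\prod_{s\in U}b(s,v),&\text{if }a(u,v)=0,\\[1mm]
\prod_{t\in V}a(u,t)\,\prod_{s\in U}xa(s,v),&\text{if }b(u,v)=0.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
The first row of an ASM consists of a $1$ and $n-1$ $0$'s, which gives the degree bound.
A $0$ in the top-left corner has weight $a(u,v)$. If this vanishes, then only ASMs with a $1$ in that
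corner contribute. The $0$'s in their first row and column have types $10$ and $01$, and deleting
that row and column gives the first case. For the second case, move $v$ to the last column by
Lemma~\ref{symlem}. A $0$ in the top-right corner now has weight $b(u,v)$, and if that corner
contains a $1$, then the $0$'s in the first row and last column have types $00$ and $11$, respectively.
\end{proof}

\subsection{The three-term identity}\label{threesect}
In this section, the main step of the proof is carried out.

\begin{proposition}\label{three}
Let $n\ge2$, let $U$ and $V$ be lists of lengths $n-2$ and $n$, and for parameters $s_1,\ldots,s_4$
write $[ij]=(s_i-s_j)\,W(s_i,U,s_j;V)$. Then
\begin{equation}\label{plu}
[12][34]-[13][24]+[14][23]=0.
\end{equation}
\end{proposition}
\begin{proof}
Take all parameters to be indeterminates, denote the LHS by $\Pi(U;V)$, and use induction on $n$.
If $n=2$, then $\Pi$ has degree at most $2$ in $s_1$. Since $[ij]=-[ji]$, it vanishes at the three
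points $s_1=s_2,s_3,s_4$, and so is zero.

If $n\ge3$, then let $u$ be an entry of $U$. By Lemmas~\ref{symlem} and~\ref{reclem}, $\Pi$ has
degree at most $2n-2$ in $u$. For each entry $v$ of $V$, the equations $a(u,v)=0$ and $b(u,v)=0$ have
the solutions
\[u=\frac{1-v}{1-v+yv}\qquad\text{and}\qquad u=1+\frac{y}{x(v-1)},\]
and these $2n$ values are distinct. At any one of them,~\eqref{rec} turns $[ij]$ into
$\kappa f(s_i)f(s_j)$ times the corresponding bracket for $U\setminus u$ and $V\setminus v$, where
$f(s)$ is $b(s,v)$ or $xa(s,v)$, and $\kappa$ does not depend on $i$ or $j$. Hence $\Pi(U;V)$ becomes
\[\kappa^2f(s_1)f(s_2)f(s_3)f(s_4)\;\Pi(U\setminus u;V\setminus v),\]
which is zero by induction. A polynomial of degree at most $2n-2$ with $2n$ roots is zero.
\end{proof}

\subsection{Specialization of the parameters}\label{spec}
In this section,~\eqref{plu} is turned into a relation between sums over ASMs of three consecutive
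sizes.

Let $\one$ be a list of $n-2$ $1$'s, and define
\[F(s,t)=W(s,\one,t;z_4,\one,z_2),\qquad G(s,t)=W(s,\one;t,\one)=G(t,s).\]
For $j=2,4$, factorize $a(s,z_j)=h_j(s-p_j)$, where $h_j=z_j-(z_j-1)/y\ne0$.
Lemma~\ref{symlem}, the first case of~\eqref{rec} and~\eqref{atone} give
\begin{gather*}
F(s,p_2)=b(p_2,z_4)\,b(s,z_2)\,G(s,z_4),\qquad F(s,p_4)=b(p_4,z_2)\,b(s,z_4)\,G(s,z_2),\\
F(p_2,p_4)=b(p_4,z_2)\,b(p_2,z_4)\,Z,
\end{gather*}
where the last equation uses $G(p_2,z_2)=W(\one;\one)=Z$.

Now take $U=\one$, $V=(z_4,\one,z_2)$ and $(s_1,s_2,s_3,s_4)=(z_1,z_3,p_2,p_4)$ in~\eqref{plu}.
Each term contains the factor $b(p_2,z_4)\,b(p_4,z_2)$, which is a polynomial in $x$ with constant
term~$1$ and can be cancelled. Writing $F=F(z_1,z_3)$ and $G_{ij}=G(z_i,z_j)$, this leaves
\begin{multline*}
(z_1-z_3)(p_2-p_4)\,FZ=(z_1-p_2)(z_3-p_4)\,b_{12}b_{34}\,G_{41}G_{23}\\
-(z_1-p_4)(z_3-p_2)\,b_{41}b_{23}\,G_{12}G_{34}.
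\end{multline*}
Multiplication by $h_2h_4$ turns the two products of differences on the RHS into $a_{12}a_{34}$ and
$a_{41}a_{23}$. The product $(z_1-z_3)(p_2-p_4)$ is the first of those products minus the second, so
by~\eqref{delta} it turns into $\delta$. Therefore
\begin{equation}\label{bil}
\delta\,FZ=a_{12}a_{34}\,b_{12}b_{34}\,G_{41}G_{23}-a_{41}a_{23}\,b_{41}b_{23}\,G_{12}G_{34}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm}}\label{pf}
In this section, $F$ and $G_{ij}$ are expressed in terms of the generating functions, and~\eqref{short}
is read off from~\eqref{bil}.

Consider the weight of $A\in\ASM(n)$ in $F$. By~\eqref{atone}, each $-1$ has weight $y$, and
by~\eqref{nu} the extra factors $x$ at the $0$'s of type $11$ give $x^{\nu(A)}$. Apart from these
factors, a $0$ which is not in a corner has weight $z_1$, $z_2$, $z_3$ or $z_4$ if it is counted by
$\rT$, $\rR$, $\rB$ or $\rL$, respectively, and weight $1$ otherwise. A $0$ in corner $41$ or $23$ is
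counted by both of the adjacent boundary statistics, and a $0$ in corner $12$ or $34$ by neither.
Hence the weight of $A$ in $F$ is its weight in $Q$ multiplied, for each corner $ij$ containing a $0$, by
\[\lambda_{ij}=\begin{cases}a_{ij}/(z_iz_j),&ij=41,\,23,\\b_{ij},&ij=12,\,34.\end{cases}\]

The same comparison applies to $G_{ij}$, with only one corner to correct.
For $ij=41,23$, use $G_{ij}=W(z_i,\one;z_j,\one)$, and note that, by the deletion in
Section~\ref{gf}, the ASMs with a $1$ in the top-left corner contribute $Z$ to $P_{ij}$.
For $ij=12,34$, use $G_{ij}=W(z_i,\one;\one,z_j)$, and note that the ASMs with a $1$ in the top-right
corner contribute $m_{ij}Z/x$ to $P_{ij}$. This gives
\[z_iz_j\,G_{ij}=\begin{cases}a_{ij}(P_{ij}-Z)+z_iz_jZ,&ij=41,\,23,\\
b_{ij}(P_{ij}-m_{ij}Z/x)+m_{ij}Z/x,&ij=12,\,34,\end{cases}\]
so that $z_iz_jG_{ij}=H_{ij}$ at every corner. Let
$\Lambda=\lambda_{41}\lambda_{12}\lambda_{23}\lambda_{34}$. Dividing~\eqref{bil} by $\Lambda$ and
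using~\eqref{delta} now gives
\begin{equation}\label{bil2}
\delta\,\frac{FZ}{\Lambda}=\Bigl(1+\frac{\delta}{a_{41}a_{23}}\Bigr)H_{41}H_{23}
-\Bigl(1-\frac{x\delta}{b_{12}b_{34}}\Bigr)H_{12}H_{34}.
\end{equation}

On the other hand, the weight of $A$ in $F/\Lambda$ is its weight in $Q$ multiplied, for each
corner $ij$ containing a $1$, by $1/\lambda_{ij}$. This factor is $1+\ep_{ij}/a_{ij}$ for $ij=41,23$,
and $1+x\ep_{ij}/b_{ij}$ for $ij=12,34$. Expanding the product of these factors, and summing over $A$
by means of~\eqref{corners}, gives
\begin{multline}\label{exp}
\frac{F}{\Lambda}=Q+\frac{\ep_{41}}{a_{41}}P_{23}+\frac{\ep_{23}}{a_{23}}P_{41}
+\frac{\ep_{41}\ep_{23}}{a_{41}a_{23}}Z\\
+x\Bigl(\frac{\ep_{12}m_{12}}{b_{12}}P_{34}+\frac{\ep_{34}m_{34}}{b_{34}}P_{12}
+\frac{\ep_{12}\ep_{34}m_{12}m_{34}}{b_{12}b_{34}}Z\Bigr).
\end{multline}
By the definition of $H_{ij}$, this says that
\[\frac{FZ}{\Lambda}=QZ-P_{41}P_{23}-xP_{12}P_{34}
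+\frac{H_{41}H_{23}}{a_{41}a_{23}}+\frac{xH_{12}H_{34}}{b_{12}b_{34}}.\]
When this is substituted into~\eqref{bil2}, the fractions cancel and~\eqref{short} remains.
This proves Theorem~\ref{thm}.\qed

\begin{thebibliography}{99}
\bibitem{AR} A.~Ayyer and D.~Romik, \emph{New enumeration formulas for alternating sign matrices and
square ice partition functions}, Adv. Math. \textbf{235} (2013), 161--186, arXiv:1202.3651.

\bibitem{Bax} R.~J.~Baxter, \emph{Exactly solved models in statistical mechanics}, Academic Press, 1982.

\bibitem{Beh} R.~E.~Behrend, \emph{Multiply-refined enumeration of alternating sign matrices},
Adv. Math. \textbf{245} (2013), 439--499, arXiv:1203.3187.

\bibitem{BDZ} R.~E.~Behrend, P.~Di Francesco and P.~Zinn-Justin, \emph{A doubly-refined enumeration of
alternating sign matrices and descending plane partitions}, J. Combin. Theory Ser. A \textbf{120}
(2013), 409--432, arXiv:1202.1520.

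\bibitem{CP} F.~Colomo and A.~G.~Pronko, \emph{On two-point boundary correlations in the six-vertex
model with domain wall boundary conditions}, J. Stat. Mech. (2005), P05010, arXiv:math-ph/0503049.

\bibitem{FWZ} O.~Foda, M.~Wheeler and M.~Zuparic, \emph{Domain wall partition functions and KP},
J. Stat. Mech. (2009), P03017, arXiv:0901.2251.

\bibitem{HY} G.-N.~Han and L.~Yang, \emph{Yet another doubly refined enumeration of alternating sign
matrices}, 2026, arXiv:2601.10870.

\bibitem{Ize} A.~G.~Izergin, \emph{Partition function of the six-vertex model in a finite volume},
Soviet Phys. Dokl. \textbf{32} (1987), 878--879.

\bibitem{Kor} V.~E.~Korepin, \emph{Calculation of norms of Bethe wave functions},
Comm. Math. Phys. \textbf{86} (1982), 391--418.

\bibitem{Kup} G.~Kuperberg, \emph{Another proof of the alternating-sign matrix conjecture},
Internat. Math. Res. Notices (1996), 139--150, arXiv:math/9712207.

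\bibitem{MRR} W.~H.~Mills, D.~P.~Robbins and H.~Rumsey, Jr., \emph{Alternating sign matrices and
descending plane partitions}, J. Combin. Theory Ser. A \textbf{34} (1983), 340--359.

\bibitem{Str} Yu.~G.~Stroganov, \emph{Izergin--Korepin determinant at a third root of unity},
Theoret. and Math. Phys. \textbf{146} (2006), 53--62, arXiv:math-ph/0204042.
\end{thebibliography}
\end{document}
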